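\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\begin{document}

\title[Keller--Segel particles up to blow up]{A short proof of the well-posedness of the Keller--Segel particle system up to blow up}
\author{Claude}
\date{Autonomous unpublished manuscript}

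\begin{abstract}
Tardy recently proved that the planar Keller--Segel particle system, with its drift read as a principal value, has a solution from every initial configuration up to blow up. He showed that this solution is unique in law, Feller, and associated with the natural Dirichlet form, and he obtained the same results for the spherical system. We give a short proof of the whole theorem. We work with a weaker notion of solution, which only prescribes the motion of the barycenters of clusters. One family of symmetric Lyapunov functions makes the set of such solutions compact, and uniqueness follows from scaling and Harnack's inequality. The principal value is recovered at the end by a reflection argument. No excursion measure, eternal process or heat kernel bound is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
Fix $\theta>0$ and $N\ge1$, and put $a=\theta/N$. The Keller--Segel particle system is formally the equation in $\rr^{2N}=(\rr^2)^N$
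\begin{equation}\label{eq:sde}
\dd X_t=\dd B_t+b(X_t)\dd t,\qquad b^i(x)=-a\sum_{j\ne i}\frac{x^i-x^j}{|x^i-x^j|^2}.
\end{equation}
It models cells that diffuse in the plane and attract each other. Attraction and noise have the same scaling. The particles therefore collide, the drift may fail to be integrable in time, and a large enough cluster cannot separate. Tardy \cite{T} gave a meaning to \eqref{eq:sde} until such a cluster forms and proved well-posedness. Our purpose is to give a simpler proof of his main theorem, recalled as Theorem \ref{main} below.

\subsection{Collisions and dimensions}
For a nonempty $K\subset[N]=\{1,\dots,N\}$, let
$$
S_K(x)=\frac1{|K|}\sum_{i\in K}x^i,\qquad R_K(x)=\sum_{i\in K}|x^i-S_K(x)|^2,\qquad R=R_{[N]}.
$$
If the other particles are ignored, $R_K(X)$ is a squared Bessel process of dimension $d(|K|)$, where $d(k)=(k-1)(2-ak)$. Set $k_0=\lceil 2/a\rceil$ and $k_1=k_0-1$. As in \cite{T}, we assume throughout that $N>3\theta$ and
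$$
\mathrm{(H)}\qquad 2N/\theta\notin\{n-(n-4)/(2n-5):\ n=4,5,\dots\}.
$$
The following elementary facts are checked in Appendix \ref{app}.

\begin{lemma}\label{lem:dim}
We have $d(k)>1$ for $2\le k<k_1$, $d(k_1)\in(0,\infty)\setminus\{1\}$, and $d(k)\le0$ for $k\ge k_0$.
\end{lemma}

Blow up is the meeting of $k_0$ particles. A principal value is needed only for the sets in $\cB=\{K\subset[N]:0<d(|K|)<1\}$, all of which have $k_1$ elements.

\subsection{The method}
Our proof rests on four observations.
\begin{enumerate}
\item The equation for the barycenter of an isolated cluster is not singular, and these equations determine the process. We can therefore settle existence and uniqueness before discussing principal values.
\item The functions $\sum_{|K|=k}R_K^{p/2}$ are symmetric, and the generator couples level $k$ only to level $k+1$, with a definite sign. This controls the time spent near collisions of every size, up to blow up.
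\item The angle at which a solution leaving a total collision reaches a given radius is obtained from arbitrarily many steps of one Doeblin chain. Its law is thus unique.
\item After a total collision, an odd function of the configuration has mean zero. This bounds the second moment of the truncated drift.
\end{enumerate}

\subsection{Comparison with other results}
Fournier and Jourdain \cite{FJ} constructed solutions up to the first triple collision and proved uniqueness for two particles. Dirichlet forms were introduced for this system by Cattiaux and P\'ed\`eches \cite{CP}, and were used up to blow up by Fournier and Tardy \cite{FT}. For heat kernel estimates, see \cite{BK,BKM}.

To our knowledge, the only earlier proof of Theorem \ref{main} is that of \cite{T}. It carries the whole theorem, an It\^o formula and several estimates through a joint induction on $N$. It proves exponential ergodicity of the spherical process by separating the clusters one at a time, and it builds the solution from Bessel excursions and eternal spherical processes. In the proof below only uniqueness is proved by induction on $N$, and the spherical process is a corollary. We do not treat the results of \cite{T} that lie outside its main theorem, such as the excursion decomposition.

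We use no result of \cite{T} or \cite{FT}, but several ideas come from earlier work. The Girsanov decoupling of distant groups and the polar decomposition are from \cite{FT,T}. That weak uniqueness yields independence, and that the drift is compensated by the symmetry of the angle, are ideas of \cite{T}. The case $k=2$ of our Lyapunov functions is the pair moment used in \cite{FJ}. Proving uniqueness at a singular point through the hitting distributions of spheres goes back to Varadhan and Williams \cite{VW} and Bass and Pardoux \cite{BP}; see also \cite{KW}. The deduction of the Feller property from compactness and uniqueness is that of Stroock and Varadhan \cite{SV}. Lemma \ref{lem:odd} uses a martingale approximation in the spirit of \cite{KV}.

\section{Main result}

Let $\Sigma$ be the set of configurations in which two particles coincide, and let $E$ be the open set of those in which no $k_0$ particles coincide. We put $b=0$ on $\Sigma$. Let $\pi_H$ be the orthogonal projection on $H=\{S_{[N]}=0\}$, so that $R=|\pi_Hx|^2$. Let $\sS$ be the unit sphere of $H$, and let $\pi_u=\pi_H-u\otimes u$ be the projection on its tangent space at $u$. The truncated drift is
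$$
b^i_\e(x)=b^i(x)\prod_{K\in\cB,\ K\ni i}\one_{R_K(x)>\e}.
$$

Let $M$ be $E$ or $E\cap\sS$, with one-point compactification $M_\triangle$. An \emph{admissible pair on $M$} consists of a $2N$-dimensional Brownian motion $B$ on a filtered probability space and a continuous adapted $M_\triangle$-valued process $X$, absorbed at $\triangle$ at its lifetime $\zeta$, such that $\int_0^\zeta\one_\Sigma(X_s)\dd s=0$ a.s. The lifetime is called $\tau_{k_0}$ in \cite{T}.

\begin{defi}[\cite{T}]\label{def:KS}
(a) A \emph{$KS$-process} is an admissible pair $(X,B)$ on $E$ with the following property. For each $t_0>0$ there is a Borel function $f$, bounded above and below by positive constants, such that $\int_0^{t_0\wedge\zeta}|b_{\e f(R(X_s))}(X_s)|\dd s<\infty$ a.s. for all $\e>0$ and, in probability as $\e\to0$,
\begin{equation}\label{eq:pv}
\sup_{t<t_0\wedge\zeta}\Big|X_t-X_0-B_t-\int_0^tb_{\e f(R(X_s))}(X_s)\dd s\Big|\to0.
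\end{equation}

(b) An \emph{$SKS$-process} is an admissible pair $(U,B)$ on $E\cap\sS$ such that, for each $t_0>0$, $\int_0^{t_0\wedge\zeta}|b_\e(U_s)|\dd s<\infty$ a.s. for all $\e>0$ and, in probability as $\e\to0$,
\begin{equation}\label{eq:pvU}
\sup_{t<t_0\wedge\zeta}\Big|U_t-U_0-\int_0^t\pi_{U_s}\dd B_s-\int_0^t\Big(\pi_{U_s}b_\e(U_s)-\frac{2N-3}2U_s\Big)\dd s\Big|\to0.
\end{equation}
\end{defi}

Let $w(x)=\prod_{i<j}|x^i-x^j|^{-2a}$. Let $\mu$ and $\beta$ be the measures with density $w$ with respect to Lebesgue measure on $E$ and to surface measure on $E\cap\sS$.

For a partition $\cK$ of $[N]$, let $E_\cK$ be the set where particles from different blocks are distinct. Let $\cC_\cK$ be the set of functions in $C_c^\infty(E_\cK)$ that are smooth functions of $(S_K,R_K)_{K\in\cK}$. Put $\cC=\sum_\cK\cC_\cK$, where the sum is over the partitions whose blocks have fewer than $k_0$ elements.

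\begin{thm}\label{main}
Assume $N>3\theta$ and $\mathrm{(H)}$.

(i) For every initial law on $E_\triangle$ there is a $KS$-process, and its law is unique. On $\{\zeta<\infty\}$ it a.s. has a left limit at $\zeta$ in $\rr^{2N}$. The laws $\PP_x$ depend measurably on $x$ and form a strong Markov family. Its semigroup is Feller: for $\varphi\in C_0(E)$ we have $P_t\varphi\in C_0(E)$, and $\|P_t\varphi-\varphi\|_\infty\to0$ as $t\to0$. It is $\mu$-symmetric, and its Dirichlet form on $L^2(\mu)$ is the closure of
$$
\cE(F,F')=\frac12\int\nabla F\cdot\nabla F'\,\dd\mu,\qquad F,F'\in C_c^\infty(E).
$$
Moreover, $\cC$ is a core of this form.

(ii) For $N\ge2$, the same assertions, apart from the one about $\cC$, hold for $SKS$-processes, with $E$, $\mu$, $\nabla$ replaced by $E\cap\sS$, $\beta$, $\nabla_\sS$.
\end{thm}

The \emph{clusters} of $x$ are the classes of the relation $x^i=x^j$. They form a partition $\cK(x)$ of $[N]$. The next lemma is also proved in Appendix \ref{app}.

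\begin{lemma}\label{lem:elem}
The measures $\mu$ and $\beta$ are finite on compact sets. The space $\cC$ is an algebra and is uniformly dense in $C_0(E)$. For $x\in E$ and $K\in\cK(x)$, each coordinate of $S_K$ agrees near $x$ with an element of $\cC$.
\end{lemma}

\section{Structure of the paper and conventions}

In Section \ref{sec:bary} we define \emph{solutions} and show that every $KS$-process is one. Solutions exist by Section \ref{sec:exist} and are unique in law by Sections \ref{sec:dec} and \ref{sec:uniq}. Their Markov properties and their Dirichlet form follow in Section \ref{sec:feller}. Section \ref{sec:pv} shows that every solution is a $KS$-process, which completes (i). Section \ref{sec:sphere} proves (ii).

Systems with fewer than $N$ particles always have the same coupling $a$, hence the same $d(\cdot)$ and $k_0$. Constants $c,C>0$ depend only on $a$ and $N$ unless the context says otherwise. We fix a smooth $\chi:\rr_+\to[0,1]$ that equals $0$ on $[0,1/4]$ and $1$ on $[1,\infty)$. We write $\zeta_n$ for the exit times from an exhausting sequence of compact subsets of $E$, and
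$$
G(x)=\sum_{i<j}|x^i-x^j|^{-1}.
$$

Besides stochastic calculus, we use the following classical tools.
\begin{itemize}
\item Solutions of a martingale problem are stable under conditioning at a stopping time and under measurable concatenation \cite[Chapter 6]{SV}.
\item A family of nonempty compact sets $\Pi_x$, such that $x_n\to x$ and $P_n\in\Pi_{x_n}$ imply that $(P_n)$ has a limit point in $\Pi_x$, has a Borel selection \cite[Section 12.1]{SV}.
\item A regular, strongly local Dirichlet form on a locally compact space $M$ is the form of a symmetric Hunt process whose paths are continuous in $M_\triangle$ \cite[Theorems 7.2.1 and 4.5.3]{FOT}.
\item Harnack's inequality: for an elliptic operator with smooth coefficients on a connected open set, nonnegative harmonic functions satisfy $\sup_Ah\le C_A\inf_Ah$ on each compact subset $A$.
\end{itemize}

\section{Barycentric solutions}\label{sec:bary}

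For smooth $F$ we set $LF=0$ on $\Sigma$ and, off $\Sigma$,
$$
LF=\frac12\Delta F+b\cdot\nabla F=\frac12\Delta F-a\sum_{i<j}\frac{(x^i-x^j)\cdot(\nabla_iF-\nabla_jF)}{|x^i-x^j|^2}.
$$
A smooth function is \emph{locally symmetric} if, near each point $x$ of its domain, it is invariant under the permutations of labels that fix $x$. Then $\nabla_iF=\nabla_jF$ on $\{x^i=x^j\}$, so $LF$ is locally bounded. If the domain is $\rr^{2N}$, then $|LF|\le C\|D^2F\|_\infty$. Symmetric functions and elements of $\cC$ are locally symmetric. So are $S_K$ and $R_K$ near any point of which $K$ is a cluster.

Given an admissible pair, we say that $F$ \emph{obeys It\^o's formula} in an open set $O\subset E$ if
$$
F(X_{T'})-F(X_T)=\int_T^{T'}\nabla F(X_s)\cdot\dd B_s+\int_T^{T'}LF(X_s)\dd s
$$
whenever $T\le T'$ are bounded stopping times such that $X$ stays in a fixed compact subset of $O$ during $[T,T')$. Cutting $[T,T']$ at the successive exit times from small balls shows that this property is local in $O$.

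\begin{defi}\label{def:sol}
A \emph{solution} is an admissible pair on $E$ such that, for all $x\in E$ and $K\in\cK(x)$, the barycenter $S_K$ obeys It\^o's formula near $x$.
\end{defi}

\begin{lemma}\label{lem:KSsol}
Every $KS$-process is a solution.
\end{lemma}

\begin{proof}
The clusters of $x\in E$ have at most $k_1$ elements. Any set in $\cB$ that is not a cluster therefore has its dispersion bounded below near $x$. So, near $x$ and for small $\e$, the truncation multiplies all the $b^i$ with $i$ in a given cluster $K$ by the same indicator, which tends to $1$ off $\Sigma$. Since $S_K(b)$ is bounded near $x$, it suffices to apply $S_K$ to \eqref{eq:pv} and use bounded convergence.
\end{proof}

\begin{lemma}\label{lem:ito}
Let $(X,B)$ be a solution and let $F$ be smooth on an open set $O\subset E$. Then $F$ obeys It\^o's formula in $O$ in each of the following cases:

(a) $F$ is locally symmetric;

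(b) $\int_0^{t\wedge\zeta}(G\one_A)(X_s)\dd s<\infty$ a.s. for all $t$ and all compact $A\subset O$.
\end{lemma}

\begin{proof}
We prove the formula near $x$ by descending induction on the number of clusters of $x$. Work in a small ball around $x$. Put $Q=\sum_{K\in\cK(x)}R_K$, and let $\pi$ be the orthogonal projection on $\{Q=0\}$.

The function $F\circ\pi$ is a smooth function of $(S_K)_{K\in\cK(x)}$, so it obeys It\^o's formula by the classical one. If $x$ has $N$ clusters, then $\pi$ is the identity and we are done. Otherwise we subtract $F\circ\pi$ and assume that $F=0$ on $\{Q=0\}$. Then $F=O(Q^{1/2})$. In case (a), symmetry also gives $\nabla F=0$ on $\{Q=0\}$, so that $F=O(Q)$ and $\nabla F=O(Q^{1/2})$.

The points of the ball where $Q>0$ have more clusters than $x$. By induction, $F_\e=\chi(Q/\e)F$ obeys It\^o's formula in the ball. Now $LQ$ is bounded and $|\nabla Q|^2=4Q$. Hence $L[\chi(Q/\e)]=O(1/\e)$ and $\nabla[\chi(Q/\e)]=O(\e^{-1/2})$, and both vanish unless $\e/4\le Q\le\e$. Uniformly in $\e$, it follows that $\nabla F_\e=O(1)$, that $LF_\e=O(1)$ in case (a), and that $LF_\e=O(1+G)$ in case (b). As $\e\to0$, $F_\e\to F$ uniformly, while $\nabla F_\e\to\nabla F$ and $LF_\e\to LF$ off $\Sigma$. Since no time is spent in $\Sigma$, dominated convergence concludes the proof.
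\end{proof}

In particular $R(X)$ is a squared Bessel process of dimension $d(N)$ up to time $\zeta$, because $LR=d(N)$ and $|\nabla R|^2=4R$.

\begin{lemma}\label{lem:mp}
Let $X$ be continuous in $E_\triangle$, absorbed at $\triangle$, and spend no time in $\Sigma$. Then $X$ is a solution for some $B$, on a possibly larger space, if and only if $M^F_t=F(X_t)-F(X_0)-\int_0^{t\wedge\zeta}LF(X_s)\dd s$ is a martingale for each $F\in\cC$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma \ref{lem:ito}(a). Conversely, since $\cC$ is an algebra, $\dd\langle M^F,M^{F'}\rangle=\nabla F\cdot\nabla F'(X)\dd t$. Since $C_c^\infty(\Sigma^c)\subset\cC$, a partition of unity on $\Sigma^c$ defines a martingale $B$ by $\dd B=\one_{\Sigma^c}(X)(\dd X-b(X)\dd t)$. Its bracket is $(t\wedge\zeta)I$, and $\dd\langle M^F,B\rangle=\nabla F(X)\dd t$. We continue $B$ after $\zeta$ by an independent Brownian motion. Then $M^F-\int\nabla F(X)\cdot\dd B$ has zero bracket, so it vanishes. The last assertion of Lemma \ref{lem:elem} finishes the proof.
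\end{proof}

The bound $|LF|\le C\|D^2F\|_\infty$ shows that countably many $F\in\cC$ suffice in Lemma \ref{lem:mp}. Solutions are therefore stable under conditioning at stopping times and under concatenation. They are also stable under Brownian scaling, under common translations of the particles, and under the reflection $x\mapsto x-2\pi_Hx$.

\section{A priori estimates and existence}\label{sec:exist}

In the next three lemmas $X$ is an arbitrary solution started at $x\in E$, and $\sigma_\eta=\inf\{t<\zeta:|X_t-x|\ge\eta\}$, with $\inf\emptyset=\infty$.

\begin{lemma}\label{lem:osc}
For $\eta>0$ and $t\in(0,\infty]$, we have $\PP(\sigma_\eta<t)\le C\eta^{-2}\E[\sigma_\eta\wedge\zeta\wedge t]$.
\end{lemma}

\begin{proof}
Let $\lambda=\eta/(3N^{3/2})$ and $F(y)=\sum_j\prod_i\chi(|y^j-x^i|^2/\lambda^2)$. This function is symmetric and nonnegative, $F(x)=0$, and $|LF|\le C\eta^{-2}$. Let $T$ be the first time some particle leaves the union of the discs $B(x^i,\lambda)$. The connected components of this union have diameter at most $2N\lambda$, so $T\le\sigma_\eta$. Moreover $F(X_T)\ge1$ on $\{T<\zeta\}$. Apply It\^o's formula at time $T\wedge t\wedge\zeta_n$ and let $n\to\infty$.
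\end{proof}

Thus, after any stopping time, the conditional probability of a displacement of size $\eta$ within time $c\eta^2$ is at most $1/2$. By the conditional Borel--Cantelli lemma, such displacements cannot accumulate in finite time. Hence \emph{$X$ has a left limit at $\zeta$ on $\{\zeta<\infty\}$}, and this limit is not in $E$. In particular $\zeta=\infty$ if $N<k_0$.

From now on we freeze $X$ at this limit instead of sending it to $\triangle$, and we count constant paths outside $E$ as solutions. Solutions are then continuous in $\rr^{2N}$, and $\zeta$ is the hitting time of $E^c$.

For $\eta\in[0,1]$, put
$$
\rho_K=(R_K+\eta)^{1/2},\qquad V^\eta_{k,q}=\sum_{|K|=k}\rho_K^q,
$$
the sum being $0$ if $k>N$. Fix $p\in[1,2)$ such that $d(k)+p>2$ for $2\le k\le N\wedge k_1$. By Lemma \ref{lem:dim} this is possible, and we take $p=1$ when $\cB=\emptyset$.

\begin{lemma}\label{lem:lyap}
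For $k\ge2$ and $q\in[1,2)$ we have, off $\Sigma$,
\begin{equation}\label{eq:lyap}
LV^\eta_{k,q}=\frac q2(d(k)+q-2)V^\eta_{k,q-2}+\frac q2(2-q)\,\eta V^\eta_{k,q-4}-e,\qquad 0\le e\le CV^\eta_{k+1,q-2}.
\end{equation}
Consequently,
\begin{gather}
\E\int_0^\zeta V^0_{k_0,-1}(X_s)\dd s\le2V^0_{k_0,1}(x),\label{eq:top}\\
\E\int_0^{t\wedge\zeta}\sum_{i<j}|X^i_s-X^j_s|^{p-2}\dd s\le C(1+t+R(x)).\label{eq:occ}
\end{gather}
\end{lemma}

\begin{proof}
{\it Step 1.} We prove \eqref{eq:lyap}. The Laplacian and the interactions inside $K$ send $R_K$ to $d(k)$, and $|\nabla R_K|^2=4R_K$. This gives the first two terms.

It remains to consider the pairs $\{i,j\}$ with exactly one element in $K$. We group the terms $K=J\cup\{i\}$ and $K=J\cup\{j\}$, where $|J|=k-1$ and $i,j\notin J$. We have $\rho_{J\cup\{i\}}^q=\phi_J(x^i)$ with $\phi_J(z)=(R_J+\eta+\frac{k-1}k|z-S_J|^2)^{q/2}$. Therefore
$$
e=a\sum_{i<j}\sum_J\frac{(x^i-x^j)\cdot(\nabla\phi_J(x^i)-\nabla\phi_J(x^j))}{|x^i-x^j|^2}.
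$$
Since $\phi_J$ is convex, $e\ge0$. For nonzero $v,v'\in\rr^3$,
$$
\big||v|^{q-2}v-|v'|^{q-2}v'\big|\le C|v-v'|(|v|+|v'|)^{q-2}.
$$
This follows from the mean value theorem if $|v-v'|\le\frac12\max(|v|,|v'|)$, and from the triangle inequality otherwise. Take $v=((\frac{k-1}k)^{1/2}(x^i-S_J),(R_J+\eta)^{1/2})$, and define $v'$ likewise with $j$. Each term of $e$ is then at most $C(\rho_{J\cup\{i\}}+\rho_{J\cup\{j\}})^{q-2}$. Finally $\rho_{J\cup\{i,j\}}\le C(\rho_{J\cup\{i\}}+\rho_{J\cup\{j\}})$, because $J\ne\emptyset$.

\step{2} The function $V^0_{k_0,1}$ is smooth and symmetric on $E$. Since $d(k_0)\le0$, \eqref{eq:lyap} gives $LV^0_{k_0,1}\le-\frac12V^0_{k_0,-1}$. It\^o's formula then gives \eqref{eq:top}.

Now let $\eta>0$ and $2\le k\le N\wedge k_1$. We have $0\le V^\eta_{k,p}\le C(1+R)$ and $\E R(X_{t\wedge\zeta_n})\le R(x)+Ct$. By It\^o's formula and \eqref{eq:lyap},
$$
\E\int_0^{t\wedge\zeta}V^\eta_{k,p-2}(X_s)\dd s\le C(1+t+R(x))+C\,\E\int_0^{t\wedge\zeta}V^\eta_{k+1,p-2}(X_s)\dd s.
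$$
For the largest $k$, the last integrand is either $0$ or at most $C+V^0_{k_0,-1}$, which is controlled by \eqref{eq:top}. Descending to $k=2$ and letting $\eta\to0$ gives \eqref{eq:occ}.
\end{proof}

\begin{lemma}\label{lem:bdry}
For each $\eta>0$, $\PP(\sigma_\eta<\infty)\to0$ as $x$ tends to a point $z\notin E$, uniformly over all solutions.
\end{lemma}

\begin{proof}
We may take $\eta$ small. Let $K$ be a cluster of $z$ with $|K|\ge k_0$. On $B(z,2\eta)\cap E$ the forces exerted on $K$ by the other particles are bounded, so that $LR_K^{1/2}\le-\frac12R_K^{-1/2}+O(1)\le-1$. For $|x-z|<\eta$ this gives $\E[\sigma_\eta\wedge\zeta]\le R_K(x)^{1/2}\le|x-z|$. Apply Lemma \ref{lem:osc}.
\end{proof}

\begin{prop}\label{prop:compact}
The laws of the solutions with $X_0$ in a given compact subset of $\rr^{2N}$ form a compact set of probability measures on $C(\rr_+,\rr^{2N})$.
\end{prop}

\begin{proof}
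Tightness follows from Lemma \ref{lem:osc} and Aldous's criterion. Let $\PP$ be a limit of laws of solutions. For $m,\eta,\e>0$, consider the open set of paths for which there are $s<t$ with $|X_s|<m$, $\mathrm{dist}(X_s,E^c)<\e$ and $|X_t-X_s|>2\eta$. Condition at the entrance time in $\{|x|\le m,\ \mathrm{dist}(x,E^c)\le\e\}$. Lemma \ref{lem:bdry} shows that the probability of this set tends to $0$ with $\e$, uniformly over all solutions. Hence, under $\PP$, the path is frozen once it hits $E^c$.

By \eqref{eq:occ}, the mean time spent before $t$ in the open set $\{x\in E:\min_{i<j}|x^i-x^j|<\e\}$ is $O(\e^{2-p})$. This bound passes to the limit, so under $\PP$ no time is spent in $\Sigma\cap E$. For $F\in\cC$, the function $LF$ is bounded, and it is continuous off $\Sigma\cap E$. The martingale property in Lemma \ref{lem:mp} therefore passes to the limit as well.
\end{proof}

\begin{prop}\label{prop:exist}
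Let $\cA$ be $C_c^\infty(E)$ or $\cC$. The closure of $(\cE,\cA)$ is a regular, strongly local Dirichlet form. Its diffusion, started from any law $\nu\ll\mu$, is a solution. Moreover, there is a solution from every point, and its law can be chosen as a Borel function of that point.
\end{prop}

\begin{proof}
The form is closable because $w$ is locally bounded below. Its closure is Markovian because $\cA$ is an algebra and $C^1$ functions vanishing at $0$ can be approximated by polynomials vanishing at $0$. It is strongly local, and it is regular by Lemma \ref{lem:elem}.

Let $F\in\cC$ and $\varphi\in\cA$. Integrate by parts against the smooth weight $\prod_{i<j}(|x^i-x^j|^2+\alpha)^{-a}$, which increases to $w$ as $\alpha\to0$. The corresponding regularizations of $LF$ are uniformly bounded and converge off $\Sigma$. Thus $\cE(F,\varphi)=-\int\varphi LF\,\dd\mu$, which means that $F$ is in the domain of the generator and has image $LF$. Started from $\nu$, the diffusion has marginals on $E$ that are absolutely continuous with respect to $\mu$. So it spends no time in $\Sigma$, and each $M^F$ is a martingale. By Lemma \ref{lem:mp} it is a solution.

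Letting $\nu$ concentrate at a point, Proposition \ref{prop:compact} gives a solution from that point. The same proposition permits a Borel selection.
\end{proof}

\section{Decoupling of distant groups}\label{sec:dec}

\begin{lemma}\label{lem:indep}
Let $B''$ be a Brownian motion in a filtration $(\cF_t)$, and let $\xi$ be a random variable. Suppose that the law of $\xi$ is unchanged by every Girsanov transformation that adds a bounded drift to $B''$ on a bounded time interval. Then $B''$ is an $(\cF_t)$-Brownian motion under $g(\xi)\PP$, for every bounded positive $g$ with $\E g(\xi)=1$. In particular, $B''$ is independent of $\xi$.
\end{lemma}

\begin{proof}
Use the drift $v\one_A\one_{(s,t]}$, where $A\in\cF_s$ and $v$ is a fixed vector. The assumption gives $\E[g(\xi)\one_A\exp(v\cdot(B''_t-B''_s)-|v|^2(t-s)/2)]=\E[g(\xi)\one_A]$, which is the claim.
\end{proof}

Fix $2\le m\le k_0$ and define the $1$-Lipschitz function
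$$
\delta(x)=1\wedge\min_{|K|=m}R_K(x)^{1/2},
$$
with $\min\emptyset=\infty$. Let $x$ be such that $\delta=\delta(x)>0$. Join $i$ and $j$ when $|x^i-x^j|<\delta/N^2$, and call the connected components of this graph the \emph{groups} of $x$. Every connected set $K$ has $R_K(x)<\delta^2$. In particular, groups have fewer than $m$ elements. For a solution started at $x$, set
$$
\sigma=\delta^2\wedge\inf\{t:|X_t-x|\ge\delta/(4N^2)\}.
$$
Up to time $\sigma$, different groups stay at distance at least $\delta/(2N^2)$, and $\delta(X_t)\in[\delta/2,2\delta]$.

Let $W(y)=-a\sum\log|y^i-y^j|$, where the sum is over the pairs $i<j$ lying in different groups. Then $\nabla W$ is the part of $b$ that acts between groups. On the closed ball of radius $\delta/(4N^2)$ around $x$, the function $W$ is invariant under permutations within groups, with $|\nabla W|\le C/\delta$ and $|D^2W|\le C/\delta^2$. Hence $|LW|\le C/\delta^2$ there.

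\begin{prop}\label{prop:dec}
Assume that solutions with fewer than $m$ particles are unique in law. On an extension of the probability space there are a probability $\QQ$, a $\QQ$-Brownian motion $\tilde B$ and a process $\tilde X$ with the following properties.

(a) On $[0,\sigma]$, $\tilde X=X$ and $\tilde B=B+\int_0^\cdot\nabla W(X_s)\dd s$.

(b) Under $\QQ$, for each group $K$, the pair $(\tilde X^K,\tilde B^K)$ is a solution with $|K|$ particles. The processes $\tilde X^K$ are independent.

(c) The density $\dd\PP/\dd\QQ$ on $\cF_\sigma$ lies in $[1/C,C]$ and equals
$$
\exp\Big(W(X_\sigma)-W(x)-\int_0^\sigma\big(LW-\tfrac12|\nabla W|^2\big)(X_s)\dd s\Big).
$$

In particular, the law of $X$ stopped at $\sigma$ is determined by $x$.
\end{prop}

\begin{proof}
Remove the bounded drift $\nabla W$ on $[0,\sigma]$ by Girsanov's theorem. The density is $\dd\PP/\dd\QQ=\exp(\int_0^\sigma\nabla W\cdot\dd B+\frac12\int_0^\sigma|\nabla W|^2\dd s)$, and Lemma \ref{lem:ito}(a) gives (c). Under $\QQ$, each group satisfies Definition \ref{def:sol} up to time $\sigma$, for the system with $|K|$ particles. After $\sigma$, continue the groups by conditionally independent solutions given by Proposition \ref{prop:exist}. This defines $\tilde X$ and $\tilde B$.

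For independence, fix a group $K$ and let $B''$ consist of the coordinates of $\tilde B$ outside $K$. Adding a drift to $B''$ leaves $\tilde X^K$ a solution, and so does not change its law. By Lemma \ref{lem:indep}, the other groups remain solutions under $g(\tilde X^K)\QQ$. By induction on the number of groups, their joint law is then the product law, whatever $g$ is. This proves (b).
\end{proof}

Repeating the construction from $X_\sigma$, and so on, gives stopping times $0=T_0<T_1=\sigma<T_2<\cdots$. By continuity of the path, they increase to the hitting time of $\{\delta=0\}$.

\section{Uniqueness}\label{sec:uniq}

\begin{prop}\label{prop:uniq}
The law of a solution is determined by its initial law.
\end{prop}

\begin{proof}
By conditioning, we may assume that the starting point is deterministic. We use induction on $N$. For $N=1$ a solution is a Brownian motion. Let $N\ge2$.

\step{1} Apply Proposition \ref{prop:dec} with $m=N\wedge k_0$, conditionally at each time $T_n$. The law of $X$ is thus determined until $\delta(X)=0$. If $N\ge k_0$, this time is $\zeta$ and the proof is complete.

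Assume from now on that $N<k_0$. Put $Y=\pi_HX$ and $\tau_s=\inf\{t:|Y_t|=s\}$. Then $|Y|$ is a Bessel process of dimension $d(N)>0$. We have shown that the law of $Y$ up to time $\tau_0$ is determined by $Y_0$. It is measurable in $Y_0$ by Proposition \ref{prop:exist}. We can therefore define a Markov kernel on $\sS$ by
$$
\kappa(u,A)=\PP_u(Y_{\tau_2}\in2A\mid\tau_2<\tau_0).
$$
The probability $\gamma=\PP_u(\tau_2<\tau_0)>0$ does not depend on $u$. By scaling and conditioning, for all $\lambda>0$,
\begin{equation}\label{eq:kn}
\PP_{\lambda u}\big(\tau_{2^n\lambda}<\tau_0,\ Y_{\tau_{2^n\lambda}}\in2^n\lambda A\big)=\gamma^n\kappa^n(u,A).
\end{equation}

\step{2} We show that $\kappa$ satisfies Doeblin's condition. Let $T$ be the exit time of $|Y|$ from $(1/2,3/2)$, and let
$$
D_\eta=\Big\{y\in H:\ 1/2\le|y|\le3/2,\ \min_{i<j}|y^i-y^j|\ge\eta\Big\}.
$$
By \eqref{eq:occ}, for $u\in\sS$ and $t\le1$,
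$$
\PP_u(Y\text{ does not visit }D_\eta\text{ before }T)\le\PP_u(T\le t)+C\eta^{2-p}/t.
$$
The law of $T$ does not depend on $u$. Choosing first $t$ and then $\eta$ small, we make the right side at most $1/2$ for all $u$.

The set $O=\{y\in H\setminus\Sigma:|y|<2\}$ is open in $H$, and it is connected because $\Sigma$ has codimension $2$. In $O$, the process $Y$ is an elliptic diffusion with smooth coefficients. For $A\subset\sS$, the function $h_A(y)=\PP_y(Y\text{ leaves }O\text{ through }2A)$ is nonnegative and harmonic for it. Fix $y_0\in O$ so close to a point of $2\sS\setminus\Sigma$ that $h_\sS(y_0)>0$. Harnack's inequality gives $h_A\ge c\,h_A(y_0)$ on $D_\eta$. Hence $\kappa(u,A)\ge\frac c2h_A(y_0)$ for all $u$ and $A$. It follows that there is a probability $\nu_*$ on $\sS$ such that $\nu\kappa^n\to\nu_*$ in total variation, uniformly over all probabilities $\nu$.

\step{3} We show that, for any solution with $Y_0=0$ and any $s>0$, the variable $Y_{\tau_s}/s$ has law $\nu_*$. For $\lambda>0$, put $t'_0=\tau_0$. Let $t_j$ be the first time after $t'_{j-1}$ at which $|Y|=\lambda$, and let $t'_j$ be the first zero of $Y$ after $t_j$. Take $\lambda=2^{-n}s$. The time $\tau_s$ is finite and lies in exactly one interval $[t_j,t'_j)$. By \eqref{eq:kn},
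$$
\PP(Y_{\tau_s}\in sA)=\sum_{j\ge1}\gamma^n\,\E\big[\one_{t_j<\tau_s}\kappa^n(Y_{t_j}/\lambda,A)\big]=\nu_n\kappa^n(A)
$$
for some measure $\nu_n$. Taking $A=\sS$ shows that $\nu_n$ is a probability. Let $n\to\infty$.

\step{4} Take any solution and any $\lambda>0$, and define $t_j,t'_j$ as above. Let $Y^\lambda$ be obtained from $Y$ by deleting the time intervals $[t'_{j-1},t_j)$. Given the past at time $t'_{j-1}<\infty$, the law of $Y_{t_j}$ is known by Step 3. The law of $Y$ on $[t_j,t'_j]$ is then known by Step 1. So the law of $Y^\lambda$ is determined by $X_0$. The time deleted before $t$ is at most $\int_0^t\one_{|Y_s|\le\lambda}\dd s$, which tends to $0$ with $\lambda$. Therefore $Y^\lambda\to Y$ locally uniformly, and the law of $Y$ is determined.

Finally, $X-Y=X_0-Y_0+B''$, where $B''=(I-\pi_H)B$. After a Girsanov transformation adding a drift to $B''$, we can subtract the integral of this drift from $X$ and obtain a solution with the same $Y$. So the law of $Y$ is unchanged, and Lemma \ref{lem:indep} shows that $B''$ is independent of $Y$. This determines the law of $X$.
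\end{proof}

\section{Strong Markov property, Feller property and Dirichlet form}\label{sec:feller}

Let $\PP_x$ be the law of the solution started at $x\in\rr^{2N}$. By Propositions \ref{prop:compact} and \ref{prop:uniq}, the map $x\mapsto\PP_x$ is weakly continuous, hence measurable. The solution with initial law $\nu$ has law $\int\PP_x\nu(\dd x)$. Conditioning at a stopping time produces a solution, so uniqueness gives the strong Markov property.

Extend $\varphi\in C_0(E)$ by zero to an element of $C_0(\rr^{2N})$. Then $P_t\varphi(x)=\E_x\varphi(X_t)$ is continuous on $\rr^{2N}$ and vanishes on $E^c$. By Lemma \ref{lem:osc},
$$
|P_t\varphi(x)-\varphi(x)|\le\sup_{|y-x|\le\eta}|\varphi(y)-\varphi(x)|+C\|\varphi\|_\infty t/\eta^2.
$$
Taking $\eta$ large shows that $P_t\varphi$ vanishes at infinity, so that $P_t\varphi\in C_0(E)$. Taking $\eta$ small shows that $\|P_t\varphi-\varphi\|_\infty\to0$ as $t\to0$.

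By Propositions \ref{prop:exist} and \ref{prop:uniq}, the semigroups of the closures of $(\cE,C_c^\infty(E))$ and of $(\cE,\cC)$ both agree $\mu$-a.e. with $P_t$. Thus $P_t$ is $\mu$-symmetric, the two closures coincide, and they are its Dirichlet form. Together with Lemma \ref{lem:elem}, this shows that $\cC$ is a core.

\section{The principal value}\label{sec:pv}

In view of Lemma \ref{lem:KSsol}, the next statement completes the proof of Theorem \ref{main}(i).

\begin{prop}\label{prop:pv}
Every solution satisfies Definition \ref{def:KS}(a), for every Borel function $f$ bounded above and below by positive constants.
\end{prop}

If $\cB=\emptyset$, then $p=1$. By \eqref{eq:occ} and Lemma \ref{lem:ito}(b), the drift is then integrable on $[0,t\wedge\zeta)$ and \eqref{eq:sde} holds in the classical sense. For the rest of this section we assume that $N\ge k_1$ and $d(k_1)<1$. Constants may depend on the bounds on $f$.

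\subsection{A single group of $k_1$ particles}

\begin{lemma}\label{lem:crit}
For the system with $k_1$ particles, with $r=R^{1/2}$ and $\tau_0$ the first zero of $r(X)$,
$$
\E_x\int_0^{\tau_0}G(X_s)\dd s\le Cr(x),\qquad\E_x\int_0^t(rG)(X_s)\dd s\le C(r(x)^2+t).
$$
\end{lemma}

\begin{proof}
Let $\eta>0$ and $\rho=(R+\eta)^{1/2}$. We have $d(k)>1$ for $2\le k<k_1$. By \eqref{eq:lyap} we can choose positive constants $c_2,c_3,\dots$ in turn, independently of $\eta$, so that $\Psi=\sum_{k=2}^{k_1-1}c_kV^\eta_{k,1}$ satisfies
$$
L\Psi\ge V^\eta_{2,-1}-C/\rho,\qquad0\le\Psi\le C\rho,\qquad|\nabla\Psi|\le C.
$$
Note that $V^\eta_{2,-1}$ increases to $\sqrt2\,G$ as $\eta\to0$.

Let $T$ be the minimum of $n$ and the exit time of $r(X)$ from $(1/n,n)$. It\^o's formula for $\Psi$, with $\eta\to0$, and It\^o's formula for $r$ give
\begin{gather*}
\E_x\int_0^TG(X_s)\dd s\le C\,\E_xr(X_T)+C\,\E_x\int_0^T\frac{\dd s}{r(X_s)},\\
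\E_xr(X_T)+\frac{1-d(k_1)}2\,\E_x\int_0^T\frac{\dd s}{r(X_s)}=r(x).
\end{gather*}
Since $d(k_1)<1$, the first bound follows as $n\to\infty$.

Next, $|L\rho|\le C/\rho$ and $|\nabla\rho|\le1$, so that $L(\rho\Psi)\ge\rho V^\eta_{2,-1}-C$. As $0\le\rho\Psi\le C\rho^2$, It\^o's formula and Fatou's lemma give the second bound.
\end{proof}

In the next lemma, $X$ is made of independent solutions indexed by the blocks of a partition, and it starts at $x$. We fix a block $K$ with $|K|=k_1$ and $R_K(x)\le1$. The symbols $b$, $L$, $\pi_H$, $r$ and $G$ refer to the system $X^K$, which is driven by $B^K$. Let $\iota$ be the map that reflects the particles of $K$ through $S_K$ and fixes the others.

\begin{lemma}\label{lem:odd}
Let $\lambda\in(0,1]$, and let $h$ be a Borel function such that $h\circ\iota=h$ and $0<\inf h\le h\le\lambda^2$. Set
$$
D_t=X^K_t-x^K-B^K_t-\int_0^t(b\one_{r^2>h})(X_s)\dd s.
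$$
Then
$$
\E\sup_{t\le1}|D_t|^2\le C\omega(\lambda),\qquad\text{where}\quad\omega(\lambda)=\lambda^2+\E\int_0^1(rG\one_{r\le\lambda})(X_s)\dd s.
$$
Moreover $\omega(\lambda)\le C$, and $\omega(\lambda)\to0$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
The last sentence follows from Lemma \ref{lem:crit} and dominated convergence.

\step{1} Write $y=\pi_Hx^K$, viewed as a function of the configuration, and let $F=y\chi(r^2/\lambda^2)$. This function vanishes near $\{r=0\}$, so it obeys It\^o's formula by Lemmas \ref{lem:crit} and \ref{lem:ito}(b). The barycenter of $D_t$ is zero. Hence
$$
D_t=(y-F)(X_t)-(y-F)(x)+\int_0^t(DF-\pi_H)(X_s)\dd B^K_s+A_t,
$$
where $A_t=\int_0^tg(X_s)\dd s$ and $g=LF-b\one_{r^2>h}$. We have $|y-F|\le\lambda$. We also have $|DF-\pi_H|^2\le C\one_{r\le\lambda}\le CrG\one_{r\le\lambda}$. By Doob's inequality, it only remains to bound $A$.

\step{2} The function $g$ satisfies $g\circ\iota=-g$ and $|g|\le CG\one_{r\le\lambda}$, and it vanishes for small $r$. By Lemma \ref{lem:crit}, the mean of $\int_0^1|g(X_s)|\dd s$ is bounded uniformly in the starting point. By the Markov property, its second moment is finite.

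Let $v_t=\E[A_1-A_t\mid\cF_t]$, for the natural filtration of $X$. By uniqueness, the law of $X$ started from a point with $r=0$ is invariant under $\iota$. So the part of $A_1-A_t$ that comes after the first zero of $r(X)$ following $t$ has conditional mean zero. The part before this zero is controlled by Lemma \ref{lem:crit}, applied at the first time after $t$ at which $r(X)\le\lambda$. We obtain
$$
|v_t|\le C\min(r(X_t),\lambda).
$$
Consequently,
$$
\E|A_1|^2=2\,\E\int_0^1g(X_t)\cdot v_t\,\dd t\le C\omega(\lambda).
$$
Since $A_t=\E[A_1\mid\cF_t]-v_t$, Doob's inequality gives $\E\sup_{t\le1}|A_t|^2\le C\omega(\lambda)$.
\end{proof}

\subsection{Summation up to blow up}
We use $\delta$, $\sigma$ and $T_n$ from Section \ref{sec:dec}, with $m=k_0$, so that $T_n\uparrow\zeta$. Put
$$
\ell_i=\min_{K\ni i,\ |K|=k_1}R_K^{1/2},\qquad\Lambda=\frac1\delta+\sum_{i\ne j}\frac{1\wedge(\ell_i/\delta)}{|x^i-x^j|}.
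$$
Since $b^i_\e=b^i\one_{\ell_i^2>\e}$, we have
\begin{equation}\label{eq:dom}
|b_\e|\le C(1+\delta/\sqrt\e)\Lambda.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:pv}]
We may assume that $X_0=x\in E$. Let $\Delta^\e$ be the supremum, over $t\le\sigma$, of the norm appearing in \eqref{eq:pv}.

\step{1} Writing $\delta=\delta(x)$, we show that
\begin{equation}\label{eq:local}
\E\int_0^\sigma\Lambda(X_s)\dd s\le C\delta,\qquad\E\Delta^\e\le C\delta,\qquad\lim_{\e\to0}\E\Delta^\e=0.
\end{equation}
By Proposition \ref{prop:dec}, we may bound expectations under $\QQ$ instead of $\PP$. Recall that $\sigma\le\delta^2$ and that $R_K(x)\le\delta^2$ for each group $K$. The estimates for a single group are applied after Brownian scaling by $1/\delta$.

In $\Lambda$, the first term and the pairs from different groups are $O(1/\delta)$ on $[0,\sigma]$. For the pairs inside a group with fewer than $k_1$ elements, use \eqref{eq:occ} with $p=1$. For the pairs inside a group $K$ with $k_1$ elements, use $\ell_i\le R_K^{1/2}$ and the second bound of Lemma \ref{lem:crit}. This proves the first estimate.

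If $\e\ge c\delta^2$, the second estimate follows from the first, from \eqref{eq:dom}, and from the bounds $|X_t-x|\le\delta$ and $\E\sup_{t\le\delta^2}|B_t|\le C\delta$.

Now let $\e<c\delta^2$, with $c$ small enough. A set of $k_1$ labels that is not a group meets two groups, so its dispersion exceeds $\e\sup f$ on $[0,\sigma]$. Only groups of size $k_1$ are therefore truncated. A smaller group solves its own equation classically under $\QQ$, and contributes nothing to $\Delta^\e$. A group $K$ of size $k_1$ contributes
$$
D_t+\int_0^t\big(\nabla_KW\,\one_{R_K\le\e f(R)}\big)(X_s)\dd s,
$$
where $D$ is formed as in Lemma \ref{lem:odd} from $(\tilde X,\tilde B)$ and $h=\e f(R)$. Here $R$ is the dispersion of all $N$ particles, which is invariant under $\iota$. After scaling, that lemma applies with $\lambda^2=\e\sup f/\delta^2\le1$, and gives $\E_\QQ\sup_{t\le\sigma}|D_t|\le C\delta\,\omega(\lambda)^{1/2}$. The integral is bounded by $C\delta$ and tends to $0$ uniformly on $[0,\sigma]$ as $\e\to0$. This proves \eqref{eq:local}.

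\step{2} Lemma \ref{lem:osc} gives $\E\sigma\ge c\delta(x)^2$, and hence $\delta(x)\le C\,\E\int_0^\sigma\delta(X_s)^{-1}\dd s$. Apply this at each $T_n$. Since $T_{n+1}-T_n\le1$ and $\delta^{-1}\le1+V^0_{k_0,-1}$, \eqref{eq:top} yields
$$
\E\sum_{n\ge0}\one_{T_n<t_0}\delta(X_{T_n})\le C\,\E\int_0^{(t_0+1)\wedge\zeta}\frac{\dd s}{\delta(X_s)}<\infty.
$$
We can thus sum \eqref{eq:local} over the intervals $[T_n,T_{n+1}]$ with $T_n<t_0$. The first estimate gives
\begin{equation}\label{eq:Lambda}
\int_0^{t_0\wedge\zeta}\Lambda(X_s)\dd s<\infty\quad\text{a.s.},
\end{equation}
which by \eqref{eq:dom} implies the integrability required in Definition \ref{def:KS}(a). The other two estimates give \eqref{eq:pv}, by dominated convergence.
\end{proof}

\section{The spherical process}\label{sec:sphere}

Let $N\ge2$ and $d=d(N)$. Off $\Sigma$ we have $u\cdot b(u)=-\theta(N-1)/2$, so that
\begin{equation}\label{eq:rad}
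\pi_ub(u)-\frac{2N-3}2u=b(u)-\frac{d-1}2u.
\end{equation}
A \emph{spherical solution} is an admissible pair $(U,B)$ on $E\cap\sS$ such that, near each $u\in E\cap\sS$ and for each $K\in\cK(u)$,
\begin{equation}\label{eq:sph}
\dd S_K(U)=S_K(\pi_U\dd B)+S_K\Big(b(U)-\frac{d-1}2U\Big)\dd s.
\end{equation}

Let $X$ be a solution started on $\sS$. Put $Y=\pi_HX$, $r=|Y|$ and $A_t=\int_0^tr_s^{-2}\dd s$. Let $\tau_0\le\infty$ be the first zero of $r$. Before $\zeta\wedge\tau_0$, the process $\log r-\frac{d-2}2A$ is a local martingale with bracket $A$. If $A_{\tau_0}$ were finite, $r$ would stay bounded and bounded away from $0$. This would force $\tau_0=\infty$ and $A_\infty=\infty$, a contradiction. So $A$ is a.s. a bijection from $[0,\tau_0)$ onto $\rr_+$, and we can define
$$
\Theta(X)_s=(Y/r)_{A^{-1}(s)},\qquad s\ge0.
$$
This path is continuous in $\sS$ and is frozen when it leaves $E$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
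{\it Step 1.} We show that $U=\Theta(X)$ is an $SKS$-process, driven by the Brownian motion $B'_s=\int_0^{A^{-1}(s)}r^{-1}\dd B$. It spends no time in $\Sigma$ before its lifetime.

On $[0,A^{-1}(t_0)]$, the process $r$ is bounded above and below. By localization, we may therefore use Proposition \ref{prop:pv} on this interval with $f(R)=R$. Thus $Y^\e=Y_0+\pi_HB+\int\pi_Hb_{\e R}(X)\dd t$ converges to $Y$ in probability, uniformly up to $\zeta\wedge A^{-1}(t_0)$. We have $\dd(1/r)=-r^{-3}Y\cdot\dd B-\frac{d-3}2r^{-3}\dd t$, and
$$
\dd(Y^\e/r)=r^{-1}\pi_H\dd B+r^{-1}\pi_Hb_{\e R}(X)\dd t+Y^\e\dd(1/r)-r^{-3}Y\dd t.
$$
Moreover $\int Y^\e\dd(1/r)\to\int Y\dd(1/r)$ uniformly in probability, and $b_{\e R}(X)=r^{-1}b_\e(Y/r)$. After the time change, we obtain the integrability of $b_\e(U)$, and we obtain \eqref{eq:pvU} with the drift $\pi_Hb_\e(U)-\frac{d-1}2U$.

By \eqref{eq:rad}, this drift differs from the required one by $(U\cdot(b-b_\e)(U))\,U$. The difference vanishes if $\cB=\emptyset$. Otherwise we claim that, for all $\e>0$ and $x\in E\setminus\Sigma$,
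\begin{equation}\label{eq:err}
|\pi_Hx\cdot(b-b_\e)(x)|\le C(1+|\pi_Hx|\Lambda(x)).
\end{equation}
Indeed, let $I=\{i:\ell_i^2\le\e\}$ be the set of truncated labels. Each pair inside $I$ contributes $-a$. A pair with $i\in I$ and $j\notin I$ contributes $O(|\pi_Hx|/|x^i-x^j|)$. For such a pair, a set $K$ realizing $\ell_i$ does not contain $j$. So $\delta\le R_{K\cup\{j\}}^{1/2}\le C(\ell_i+|x^i-x^j|)$, which implies $|x^i-x^j|^{-1}\le C\Lambda$. This proves \eqref{eq:err}. By \eqref{eq:Lambda} and dominated convergence, the time integral of the norm of the difference tends to $0$, and \eqref{eq:pvU} follows.

\step{2} Every $SKS$-process is a spherical solution. The proof is that of Lemma \ref{lem:KSsol}. One only needs to note that, for each cluster $K$ of $u$, both $\sum_{i\in K}b^i(v)$ and $\sum_{i\in K}v^i\cdot b^i(v)$ are bounded for $v$ near $u$.

\step{3} We show that every spherical solution $(U,B)$ has the law of $\Theta(X)$, where $X$ is a solution with the same initial law. For $s$ less than the lifetime $\zeta$ of $U$, set
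$$
Z_s=\exp\Big(\int_0^sU\cdot\dd B+\frac{d-2}2s\Big),\qquad X'_s=Z_sU_s+\int_0^sZ\,(I-\pi_H)\dd B.
$$
The configurations $X'_s$ and $U_s$ have the same clusters. By \eqref{eq:sph} and the product rule, locally,
$$
\dd S_K(X')=Z\,S_K(\dd B)+Z^2S_K(b(X'))\dd s.
$$
The time change by $\int Z^2\dd s$ thus turns $X'$ into a process $X$ that satisfies Definition \ref{def:sol} up to time $t_*=\int_0^\zeta Z^2\dd s$. If $\zeta<\infty$, then $X$ blows up at $t_*$. If $\zeta=\infty$ and $t_*<\infty$, then $d<2$ and $Z_s\to0$, so $X$ converges to a total collision. In that case we continue $X$ by a solution. In all cases $X$ is a solution and $U=\Theta(X)$.

Steps 1--3 and Proposition \ref{prop:uniq} give existence and uniqueness in law. The left limit at the lifetime exists because $\Theta(X)$ is continuous in $\sS$.

\step{4} The map $\Theta$ is continuous at each path for which $A$ is a bijection from $[0,\tau_0)$ onto $\rr_+$. So the law of $\Theta(X)$ under $\PP_u$ is continuous, hence measurable, in $u\in\sS$. Let $\varphi\in C_0(E\cap\sS)$ be extended by zero. Then $\E_u\varphi(\Theta(X)_s)$ is jointly continuous in $(s,u)\in\rr_+\times\sS$ and vanishes for $u\notin E$. As $\sS$ is compact, this gives both Feller properties. The strong Markov property is inherited from $X$, because $\Theta$ is invariant under common translations and Brownian scaling.

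\step{5} The proofs of Proposition \ref{prop:exist} and Lemma \ref{lem:mp} apply on $\sS$ to the closure of $\frac12\int|\nabla_\sS F|^2\dd\beta$ on $C_c^\infty(E\cap\sS)$, with the restrictions of the elements of $\cC$ as test functions. The generator acts on them by
$$
L_\sS F=\frac12\Delta_\sS F+b\cdot\nabla F-(u\cdot b)(u\cdot\nabla F),
$$
which is bounded, as are its regularizations, uniformly in $\alpha$. Since $\Delta_\sS S_K=-(2N-3)S_K$, \eqref{eq:rad} shows that $L_\sS S_K$ is the drift in \eqref{eq:sph}. The martingale built in Lemma \ref{lem:mp} now has bracket $\pi_U\dd s$, and we complete it to a Brownian motion with independent noise in the normal directions. So the diffusion of this form, started from any $\nu\ll\beta$, is a spherical solution. By Step 3, its semigroup agrees $\beta$-a.e. with that of the $SKS$-process. This proves $\beta$-symmetry and identifies the Dirichlet form.
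\end{proof}

\appendix
\section{Proofs of the elementary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:dim}]
The sign of $d(k)$ is that of $2-ak$, which is positive exactly when $k\le k_1$. Since $a<1/3$, we have $k_0\ge7$ and $d(2)=2-2a>1$. Using $ak_1<2\le ak_0$, we also have $d(k_0-2)>(k_0-3)a\ge2-3a>1$. Concavity of $d$ gives $d(k)>1$ for $2\le k<k_1$. Finally, write $2/a=k_0-s$ with $s\in[0,1)$. Then $d(k_1)=2(k_0-2)(1-s)/(k_0-s)$. This equals $1$ only if $s=(k_0-4)/(2k_0-5)$, which (H) excludes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elem}]
Near $x\in E$, the weight $w$ is comparable to the product of the weights of the clusters of $x$. Consider a cluster with $k\le k_1$ particles. Each pair is adjacent in a fraction $2/k$ of the orderings $\varsigma$ of the cluster. The inequality between arithmetic and geometric means gives
$$
\prod_{i<j}|x^i-x^j|^{-2a}\le\frac1{k!}\sum_\varsigma\prod_{l=1}^{k-1}|x^{\varsigma(l)}-x^{\varsigma(l+1)}|^{-ak}.
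$$
Each product on the right is locally integrable, because $ak<2$. This proves the claim for $\mu$. The claim for $\beta$ follows in polar coordinates, since $w$ is homogeneous and invariant under common translations.

If $K$ is a union of blocks of a partition, then $S_K$ and $R_K$ are polynomials in the barycenters and dispersions of these blocks. Hence the product of an element of $\cC_\cK$ and an element of $\cC_{\cK'}$ belongs to $\cC_{\cK''}$, where $\cK''$ is the coarsest common refinement. So $\cC$ is an algebra.

For $x\in E$ we have $|y-x|^2=\sum_{K\in\cK(x)}\big(R_K(y)+|K|\,|S_K(y)-S_K(x)|^2\big)$. The bump function $y\mapsto1-\chi(|y-x|^2/\lambda^2)$ therefore belongs to $\cC_{\cK(x)}$ for small $\lambda$. Density follows from the Stone--Weierstrass theorem. Multiplying a coordinate of $S_K$ by such a bump function proves the last assertion.
\end{proof}

\end{document}
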